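\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathcal Z}
\renewcommand{\L}{\mathcal L}
\newcommand{\bB}{\mathbb B}
\newcommand{\bM}{\mathbb M}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\title{A direct proof of the noncommutative Amir-Cambern theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ricard and Roydor that a $C^*$-algebra which is close, for the cb-distance, to a von Neumann algebra or to a separable nuclear $C^*$-algebra is $*$-isomorphic to it. An almost complete isometry is first replaced by a unital completely positive map, whose Stinespring projection is then averaged. We use neither Hochschild cohomology nor any stability theorem for the Kadison-Kastler distance. The constant $10^{-5}$ works in both cases.
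\end{abstract}

\section{Introduction}

The subject of this note is the rigidity of $C^*$-algebras with respect to Pisier's cb-distance
$$d_{cb}(\A,\B)=\inf\big\{\|T\|_{cb}\|T^{-1}\|_{cb}\ :\ T:\A\to\B \text{ a cb-isomorphism}\big\}.$$
In the commutative case, D. Amir \cite{A} and M. Cambern \cite{Ca} showed that distance less than $2$ forces a $*$-isomorphism. \'E. Ricard and J. Roydor \cite{RR} found the following noncommutative version, with $4\cdot10^{-6}$ (von Neumann algebras) and $3\cdot10^{-19}$ (nuclear algebras) in place of $10^{-5}$.

\begin{thmA}
Suppose that $\A$ is a von Neumann algebra or a separable nuclear $C^*$-algebra. Then every $C^*$-algebra $\B$ with $d_{cb}(\A,\B)<1+10^{-5}$ is $*$-isomorphic to $\A$.
\end{thmA}

Their proof makes $T$ almost multiplicative and almost selfadjoint, and transports the product of $\B$ to $\A^{**}$. This product is corrected by the iteration of Johnson \cite{J} and Raeburn-Taylor \cite{RT}, which needs the vanishing of the second and third completely bounded cohomology groups of a von Neumann algebra \cite{SS}. The nuclear case also needs the isomorphism theorem for close nuclear $C^*$-algebras of Christensen, Sinclair, Smith, White and Winter \cite{CSSWW}. The recent work \cite{O} on the Kadison-Kastler conjecture offers no shortcut, since it invokes the cohomological step of \cite{RR}.

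The proof below uses none of these results. Fix $0<\delta\le2\cdot10^{-5}$ and put $c=\sqrt{1-\delta}$. We call a linear bijection $T$ between $C^*$-algebras a \emph{$\delta$-isomorphism} if $\|T\|_{cb}\le1$ and $\|T^{-1}\|_{cb}\le1/c$. The hypothesis of Theorem A provides one with $\delta=2\cdot10^{-5}$. The von Neumann case follows in a few lines from the next statement.

\begin{thmB}
For any $\delta$-isomorphism $T:\A\to\B$ between $C^*$-algebras, there is a $*$-isomorphism $\theta:\A^{**}\to\B^{**}$ such that
$$\|\theta(xy^*)-T(x)T(y)^*\|\le600\,\delta\,\|x\|\|y\|\qquad(x,y\in\bM_n(\A^{**}),\ n\ge1).$$
\end{thmB}

The argument rests on two observations. First, the places where $T$ almost attains its cb-norm produce a unital completely positive (u.c.p.) map with values in $\B^{**}$ (Proposition \ref{ucp}). Second, the upper spectral projection of a minimal average of its Stinespring projection is exactly invariant (Proposition \ref{fix}). Compressing to this projection gives $\theta$ in one step.

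Several ideas are borrowed. Lemma \ref{unitary} and its proof come from \cite{RR}. Averaging the Stinespring projection is Christensen's method for injective algebras \cite{Ch}. Averaging over families with $\sum m_j^*m_j=1$, together with a minimality argument, is how Christensen and Sinclair construct module maps (\cite{CS}, \cite[Section 1.7]{SS}). Their technique underlies the cohomology theorem above, and here we adapt it directly to the nonlinear problem. For nuclear algebras we start from the same u.c.p.\ map and give a condensed version, with proofs, of the averaging and intertwining in \cite[Sections 3 and 4]{CSSWW}.

Besides textbook facts (Russo-Dye, Kaplansky, Markov-Kakutani, Stinespring), we quote the following.
\begin{itemize}
\item[(F1)] A map of cb-norm $1$ from a unital $C^*$-algebra to $\bB(H)$ has the form $V^*\pi(\cdot)W$, where $\pi$ is a unital $*$-representation and $V,W$ are isometries \cite[Theorem 8.4]{Pa}.
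\item[(F2)] The identity of a nuclear $C^*$-algebra is a point-norm limit of compositions of completely positive contractions through matrix algebras \cite{BO}.
\item[(F3)] If $\D$ is unital, separable and nuclear, there is a sequence $(\Delta_k)$ of convex combinations $\Delta_k=\sum_jt_jd_j^*\otimes d_j$, with $d_j\in\Ball(\D)$, such that $\varepsilon_k=\|\sum_jt_jd_j^*d_j-1\|\to0$ and $\|x\Delta_k-\Delta_kx\|_\wedge\to0$ for all $x\in\D$. Here $\|\cdot\|_\wedge$ is the projective tensor norm, and $t_j,d_j$ depend on $k$. This is Haagerup's theorem \cite[Theorem 3.1]{H}; see also \cite[Section 3]{CSSWW}.
\end{itemize}
The last two are needed only in the nuclear case.

\section{From almost complete isometries to u.c.p.\ maps}

In this section $\M$ and $\N\subset\bB(H)$ are von Neumann algebras. Throughout the note, linear maps are applied entrywise to rectangular matrices, and operators are identified with their diagonal amplifications. The bidual of a $\delta$-isomorphism is a $\delta$-isomorphism, denoted by the same letter.

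\begin{lemma}\label{unitary}
If $T:\M\to\N$ is a $\delta$-isomorphism and $u\in\bM_n(\M)$ is unitary, then $T(u)^*T(u)\ge1-2\delta$ and $T(u)T(u)^*\ge1-2\delta$.
\end{lemma}

\begin{proof}
Let $t\ge0$ and suppose that $p=\chi_{[0,t]}(T(u)^*T(u))$ is nonzero. Since $\|T^{-1}(p)\|\ge1$,
$$2c^2\le c^2\left\|\begin{bmatrix}u\\T^{-1}(p)\end{bmatrix}\right\|^2\le\left\|\begin{bmatrix}T(u)\\p\end{bmatrix}\right\|^2=\|T(u)^*T(u)+p\|\le1+t.$$
So $t\ge1-2\delta$. Using rows gives the other inequality.
\end{proof}

The next lemma spreads the almost attainment of a cb-norm over the whole of $H$.

\begin{lemma}\label{norming}
Let $R:\M\to\N$ satisfy $\|zR\|_{cb}=1$ for every nonzero central projection $z\in\N$. Given $0<\eta<1$ and a strong neighbourhood of $1$, there are a contraction $w\in\bM_k(\M)$ and a column $e\in\bM_{k,1}(\N)$, for some $k$, such that $p=e^*e$ is a projection in that neighbourhood and
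$$e^*R(w)^*R(w)e\ge(1-\eta)p.$$
\end{lemma}

\begin{proof}
For a contractive square matrix $w$ over $\M$, put $E_w=\chi_{[1-\eta,1]}(R(w)^*R(w))$. Take a maximal family of nonzero partial isometries $e_i\in\bM_{k_i,1}(\N)$ such that each $e_ie_i^*$ lies under some $E_{w_i}$ and the projections $e_i^*e_i$ are pairwise orthogonal. Let $r=1-\sum e_i^*e_i$, and let $z$ be its central support.

By maximality and polar decomposition, $E_wyr=0$ for every $w$ and every column $y$ over $\N$. Hence $E_wz=0$ for every $w$. Thus $\|zR\|_{cb}^2\le1-\eta$, and $z=0$. Now choose a large finite subfamily, let $w=\bigoplus w_i$, and stack the $e_i$ into one column $e$.
\end{proof}

\begin{prop}\label{ucp}
For any $\delta$-isomorphism $T:\M\to\N$ there is a u.c.p.\ map $\phi:\M\to\N$ such that, for all $n$ and all $x,y\in\bM_n(\M)$:
\begin{itemize}
\item[(i)] $\|\phi(xy^*)-T(x)T(y)^*\|\le11\delta\|x\|\|y\|$;
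\item[(ii)] $\|\phi(xx^*)-\phi(x)\phi(x)^*\|\le35\delta\|x\|^2$;
\item[(iii)] $\phi$ is bijective and $\|\phi^{-1}\|\le2$.
\end{itemize}
\end{prop}

\begin{proof}
Consider the central elements of $\N$ that dominate $T(w)^*T(w)$ for all contractive square matrices $w$. They form a weakly closed set which contains $1$ and is stable under minima, so there is a least one, $\mu$. Testing with $w=cT^{-1}(1)$ gives $c^2\le\mu\le1$. Hence $R=\mu^{-1/2}T$ is a $\delta$-isomorphism, and it satisfies the hypothesis of Lemma \ref{norming} because $\mu$ is least.

Write $R=V^*\pi(\cdot)W$ as in (F1). For a unitary matrix $u$, Lemma \ref{unitary} gives
$$\|(1-VV^*)\pi(u)W\|^2=\|1-R(u)^*R(u)\|\le2\delta.$$
By the Russo-Dye theorem and symmetry, all contractive matrices $x$ satisfy
\begin{equation}\label{off}
\|(1-VV^*)\pi(x)W\|\le\sqrt{2\delta},\qquad\|(1-WW^*)\pi(x)^*V\|\le\sqrt{2\delta}.
\end{equation}
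Take $w,e,p$ from Lemma \ref{norming}. Define a contractive row $f$ and a contraction $X$ by
$$f=cR^{-1}(e^*),\qquad X=\pi(f)We.$$

We first show that $X^*\pi(\cdot)X$ almost takes values in $\N$. Put $G=We-\pi(w)^*VR(w)e$. Expanding the product gives $G^*G\le p-e^*R(w)^*R(w)e\le\eta$. So for $a\in\Ball(\M)$, the operator $X^*\pi(a)X=e^*W^*\pi(f^*af)We$ is within $\sqrt\eta$ of
\begin{equation}\label{inN}
e^*R(w)^*V^*\pi(wf^*af)We=e^*R(w)^*R(wf^*af)e\in\N.
\end{equation}

Next we compare it with $R$. We have $X=Xp$ and $V^*X=R(f)e=cp$. Hence $X=cVp+Y$, where $Y=(1-VV^*)X$ satisfies $Y^*Y=X^*X-c^2p\le\delta$. For contractive matrices $x,y$, \eqref{off} now yields
$$\|X^*\pi(x)W-cpR(x)\|\le\sqrt2\,\delta,\qquad\|(1-WW^*)\pi(x)^*X\|\le(1+\sqrt2)\sqrt\delta.$$
Inserting $1=WW^*+(1-WW^*)$ between $\pi(x)$ and $\pi(y)^*$, we get
\begin{equation}\label{close}
\|X^*\pi(xy^*)X-c^2pR(x)R(y)^*p\|\le\big(2\sqrt2+(1+\sqrt2)^2\big)\delta\le9\delta.
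\end{equation}

Let $\eta\to0$ and $p\to1$ strongly, and let $\phi_0$ be a point-weak$^*$ cluster point of the maps $X^*\pi(\cdot)X$. It is a completely positive contraction, it takes values in $\N$ by \eqref{inN}, and $\phi_0(1)\ge c^2$ since $X^*X\ge c^2p$. Choose a state $\omega$ on $\M$ and set $\phi=\phi_0+\omega(\cdot)(1-\phi_0(1))$. This map is u.c.p., and $\|\phi-\phi_0\|_{cb}\le\delta$. Since $\|c^2\mu^{-1}-1\|\le\delta$, (i) follows from \eqref{close}.

Finally put $S(x)=T(x)T(1)^*$. By (i), $\|\phi-S\|_{cb}\le11\delta$. By Lemma \ref{unitary}, $S(x)S(x)^*$ is within $2\delta\|x\|^2$ of $T(x)T(x)^*$. This gives (ii), with constant $11+22+2$. The same lemma shows that $S$ is bijective with $\|S^{-1}\|\le(1-2\delta)^{-1}$, and (iii) follows.
\end{proof}

\section{The noncommutative Amir-Cambern theorem}

\subsection{Perturbations of the Stinespring projection}

Let $\sigma:\A\to\B\subset\bB(H)$ be a u.c.p.\ map between unital $C^*$-algebras. Write $\sigma=V^*\pi(\cdot)V$, with $\pi$ unital and $V:H\to K$ an isometry, and put $P=VV^*$. For all square matrices $x$,
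\begin{equation}\label{comm}
\|[P,\pi(x)]\|^2=\max\big\{\|\sigma(xx^*)-\sigma(x)\sigma(x)^*\|,\ \|\sigma(x^*x)-\sigma(x)^*\sigma(x)\|\big\}.
\end{equation}
Let $\L$ be the $C^*$-algebra generated by $\pi(\A)$ and $P$, or its weak closure if $\B$ is weakly closed. Then $V^*\L V\subset\B$, because $V^*\pi(a_1)P\cdots P\pi(a_k)V=\sigma(a_1)\cdots\sigma(a_k)$. For $0\le h\le1$ we write $q(h)=\chi_{(1/2,1]}(h)$.

\begin{lemma}\label{compress}
Let $h\in\L$ satisfy $0\le h\le1$ and $\|h-P\|\le\gamma<1/2$. Then $q=q(h)\in\L$ and $\|q-P\|\le2\gamma$. Moreover, there is a u.c.p.\ map $\theta:\A\to\B$ such that, for all $x,y\in\bM_n(\A)$,
$$\|\theta(xy)-\theta(x)\theta(y)\|\le\|x\|\,\|[q,\pi(y)]\|,\qquad\|\theta(x)-\sigma(x)\|\le12\gamma^2\|x\|+4\gamma\|[P,\pi(x)]\|.$$
\end{lemma}

\begin{proof}
The spectrum of $h$ lies in $[0,\gamma]\cup[1-\gamma,1]$, so $q\in\L$ and $\|q-h\|\le\gamma$. Let $g=(V^*qV)^{1/2}\in\B$. Then
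$$0\le1-g\le1-g^2=V^*(P-q)^2V\le4\gamma^2.$$
The isometry $U=qVg^{-1}$ has range $qK$, since $qPq$ is invertible on $qK$. The map $\theta=U^*\pi(\cdot)U$ takes values in $\B$, and $\theta(xy)-\theta(x)\theta(y)=U^*\pi(x)(1-q)\pi(y)qU$. This gives the first inequality. For the second, write $U=Vg+Y$, where $Y=(1-P)U$ has norm at most $2\gamma$, and expand $U^*\pi(x)U$.
\end{proof}

The following proposition takes the place of cohomology.

\begin{prop}\label{fix}
Assume that $\B$ is weakly closed and that $\sigma$ is bijective with $\|\sigma^{-1}\|\le2$. Assume also that $\|[P,\pi(x)]\|\le\gamma\|x\|$ for all matrices $x$, where $\gamma\le1/30$. Then there is $h\in\L$ such that $0\le h\le1$, $\|h-P\|\le\gamma$, and $q(h)$ commutes with $\pi(\A)$.
\end{prop}

\begin{proof}
Let $\R=\pi(\A)''$, with center $\Z$. As $\pi$ is faithful, Kaplansky's theorem extends the commutator estimate to matrices over $\R$. Every family $m=(m_j)$ in $\R$ with $\sum m_j^*m_j=1$ strongly defines a normal u.c.p.\ $\Z$-bimodule map $\Phi_m(h)=\sum m_j^*hm_j$ on $\L$. These maps form a convex semigroup containing the conjugations by unitaries of $\R$. The estimate for columns shows that $\Phi_m(P)-P=\sum m_j^*[P,m_j]$ has norm at most $\gamma$.

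Let $C$ be the set of elements of the weak$^*$ closure of $\{\Phi_m(P)\}_m$ that commute with $\Z$. It is convex, compact and stable under every $\Phi_m$. It is nonempty by the Markov-Kakutani theorem, applied to the unitary group of $\Z$. Its elements satisfy $0\le h\le1$ and $\|h-P\|\le\gamma$. By compactness and Zorn's lemma, there is a minimal $\lambda\in\Z_+$ for which
$$C_\lambda=\{h\in C:h\le\lambda\}$$
is nonempty. Put $z=\chi_{(1/2,\infty)}(\lambda)\in\Z$. We claim that
\begin{equation}\label{ker}
q(h)K=zK\cap\ker(\lambda-h)\qquad\text{for all }h\in C_\lambda.
\end{equation}

The claim finishes the proof. Indeed, let $h$ be the midpoint of $h_1,h_2\in C_\lambda$. By positivity, $\ker(\lambda-h)\subset\ker(\lambda-h_i)$, so $q(h)\le q(h_i)$. These projections are at distance at most $4\gamma<1$, so they are equal. Thus $q(\cdot)$ is constant on $C_\lambda$. Since $C_\lambda$ is stable under conjugation by unitaries of $\R$, this constant lies in $\R'$.

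To prove \eqref{ker}, fix $h\in C_\lambda$ and let $q=q(h)$. As $h$ and $\lambda$ commute, $q\le z$ and $\lambda-h\ge(z-q)/3$. So it suffices to show that $(\lambda-h)q=0$. If this fails, then $r=q\,\chi_{[\varepsilon,\infty)}(\lambda-h)$ is a nonzero projection for some $0<\varepsilon\le1/3$, and
$$\lambda-h\ge\varepsilon\big(z-(q-r)\big).$$
We use surjectivity to move this gap into $\R$. Let $x=\pi(\sigma^{-1}(V^*rV))$, so that $\|x\|\le2$ and $PxP=PrP$. Then
$$\|qx-r\|\le\|(q-P)x\|+\|Px(1-P)\|+\|PrP-qrq\|\le4\gamma+2\gamma+4\gamma\le1/3.$$
Therefore $y=zx\in\R$ satisfies $\|y\|\ge\|qx\|\ge2/3$ and $\|(q-r)y\|\le1/3$. The projection $p=\chi_{[1/4,\infty)}(yy^*)\in\R$ is nonzero, lies under $z$, and satisfies $p\le4yy^*$. Hence $\|(q-r)p\|^2\le4/9$, and
$$p(\lambda-h)p\ge\varepsilon p/2.$$
Let $z_0$ be the central support of $p$ in $\R$. Choose partial isometries $m_j\in\R$ with $m_jm_j^*\le p$ and $\sum m_j^*m_j=z_0$, and add $1-z_0$ to this family. Then $\lambda-\Phi_m(h)=\Phi_m(\lambda-h)\ge\varepsilon z_0/2$. As $\Phi_m(h)\in C$, this contradicts the minimality of $\lambda$.
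\end{proof}

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem B]
Apply Proposition \ref{ucp} to $T:\A^{**}\to\B^{**}$. By \eqref{comm}, the resulting map $\phi$ satisfies the hypotheses of Proposition \ref{fix} with $\gamma=\sqrt{35\delta}<1/30$. Lemma \ref{compress} then gives a $*$-homomorphism $\theta:\A^{**}\to\B^{**}$ with $\|\theta-\phi\|_{cb}\le16\gamma^2=560\delta<1/2$. It is bijective by Proposition \ref{ucp}(iii), and the estimate follows from (i).
\end{proof}

From now on $\delta=2\cdot10^{-5}$, and $T:\A\to\B$ is a $\delta$-isomorphism.

\begin{proof}[Proof of Theorem A for von Neumann algebras]
By Lemma \ref{unitary}, $T(1)\in\B$ is invertible in $\B^{**}$. So $\B$ is unital, and $S=T(\cdot)T(1)^*$ is a bijection from $\A$ onto $\B$. Let $\kappa:\A^{**}\to\A$ be the normal $*$-homomorphism extending the identity of $\A$. With $\theta$ from Theorem B, let $\rho:\B\to\A$ be the restriction of $\kappa\theta^{-1}$. For $a\in\Ball(\A)$,
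$$\|\rho S(a)-a\|\le\|S(a)-\theta(a)\|\le600\delta<1.$$
Hence $\rho S$ is invertible, and $\rho$ is a $*$-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem A for separable nuclear $C^*$-algebras]
Let $\phi:\A^{**}\to\B^{**}$ be given by Proposition \ref{ucp}. Any contraction in a $C^*$-algebra is a product $xy^*$ of two contractions of that algebra. So (i) gives, for $a\in\Ball(\A)$ and $b\in\Ball(\B)$,
\begin{equation}\label{near}
\dist(\phi(a),\B)\le11\delta,\qquad\dist\big(b,\phi(2\Ball(\A))\big)\le22\delta.
\end{equation}
We write $\D^+$ for $\D$ with a new unit adjoined, and we extend completely positive contractions to u.c.p.\ maps without changing notation. The extension $\A^+\to(\B^{**})^+=\B^{**}\oplus\mathbb C$ of $\phi|_\A$ still satisfies (ii). Indeed, its first coordinate is $\phi$ composed with the canonical $*$-homomorphism $\A^+\to\A^{**}$, and its second is a character. Fix $(\Delta_k)$ as in (F3) for $\A^+$.

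\smallskip
\emph{Step 1: maps into $\B$.} A completely positive contraction $\bM_k\to\B^{**}$ has the form $x\mapsto G^*(x\otimes1_k)G$, with $G$ a contractive column over $\B^{**}$ (take the square root of its Choi matrix). By Kaplansky's theorem and (F2), $\phi|_\A$ is therefore a point-weak$^*$ limit of completely positive contractions $\sigma:\A\to\B$.

Let $(a_i)$ be dense in $\Ball(\A)$. Since \eqref{near} comes from a factorization, we can choose $y_i\in\B$ with $\|\phi(a_i)-y_i\|\le11\delta$. As $\sigma$ varies, the tuples $(\sigma(a_i)-y_i)_{i\le n}$ form a convex subset of $\ell_\infty^n(\B)$. Its weak$^*$ closure in the bidual contains a point of norm at most $11\delta$. By the Hahn-Banach theorem, some $\sigma_n$ gives a tuple of norm at most $11\delta+1/n$. Hence $\limsup_n\|\sigma_n(a)-\phi(a)\|\le22\delta\|a\|$ on $\A$, and so
$$\limsup_n\|\sigma_n(x)-\phi(x)\|\le44\delta\|x\|\qquad(x\in\A^+).$$

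\smallskip
\emph{Step 2: asymptotic multiplicativity.} Let $\pi_n,P_n$ be Stinespring data for $\sigma_n:\A^+\to\B^+$. By \eqref{comm} and (ii),
$$\limsup_n\|[P_n,\pi_n(x)]\|^2\le(35+3\cdot44)\delta\|x\|^2=167\delta\|x\|^2.$$
Using the coefficients of $\Delta_k$, put $h_{n,k}=\sum_jt_j\pi_n(d_j)^*P_n\pi_n(d_j)$. Then $0\le h_{n,k}\le1$, and
$$\limsup_n\|h_{n,k}-P_n\|\le\sqrt{167\delta}+\varepsilon_k,\qquad\|[h_{n,k},\pi_n(x)]\|\le\|x\Delta_k-\Delta_kx\|_\wedge.$$
Let $k=k(n)$ tend to infinity slowly enough, and discard finitely many $n$. We obtain $h_n$ with $\|h_n-P_n\|\le13\sqrt\delta$ and $[h_n,\pi_n(x)]\to0$ for all $x$. The spectral gap is uniform, so polynomial approximation gives $[q(h_n),\pi_n(x)]\to0$. Lemma \ref{compress} provides u.c.p.\ maps $\theta_n:\A^+\to\B^+$ such that, for all $x,y\in\A^+$,
\begin{equation}\label{asym}
\|\theta_n(xy)-\theta_n(x)\theta_n(y)\|\to0,\qquad\limsup_n\|\theta_n(x)-\phi(x)\|\le(16\cdot169+44)\delta\|x\|\le\frac{\|x\|}{16}.
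\end{equation}

\smallskip
\emph{Step 3: conjugacy.} Given a finite set $F\subset\A$ and $\varepsilon>0$, we claim that there is an integer $N(F,\varepsilon)$ such that, whenever $m,n\ge N(F,\varepsilon)$, some unitary $u\in\B^+$ satisfies
\begin{equation}\label{conj}
\|u-1\|\le1/3,\qquad\|u\theta_n(x)u^*-\theta_m(x)\|\le\varepsilon\quad(x\in F).
\end{equation}
Put $s=\sum_jt_j\theta_m(d_j)^*\theta_n(d_j)$, again with the coefficients of $\Delta_k$. By \eqref{asym},
$$\limsup_{m,n\to\infty}\|s-1\|\le\tfrac18+\varepsilon_k,\qquad\limsup_{m,n\to\infty}\|\theta_m(x)s-s\theta_n(x)\|\le\|x\Delta_k-\Delta_kx\|_\wedge.$$
Fix $k$ large, then take $m,n$ large. Then $\|s-1\|\le1/6$, and $\theta_m(x)s-s\theta_n(x)$ is as small as we wish for $x\in F\cup F^*$. So $s^*s$ almost commutes with $\theta_n(F)$, and by polynomial approximation so does $|s|^{-1}$. The unitary $u=s|s|^{-1}$ satisfies \eqref{conj}, since $\|u-1\|\le2\|s-1\|$.

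\smallskip
\emph{Step 4: intertwining.} The algebra $\B=T(\A)$ is separable; let $(b_i)$ be dense in $\Ball(\B)$. We construct increasing finite sets $F_k\subset\A$, increasing integers $n_k\ge N(F_k,2^{-k})$, and unitaries $w_k\in\B^+$, starting from $F_0=\emptyset$ and $w_0=1$.

Suppose that stage $k$ is complete. By \eqref{near} and \eqref{asym}, there are $x_{k,i}\in2\Ball(\A)$, for $1\le i\le k$, such that
$$\|\theta_n(x_{k,i})-w_k^*b_iw_k\|\le1/6\quad\text{for all large }n.$$
Add these elements and $a_{k+1}$ to $F_k$ to form $F_{k+1}$. Choose $n_{k+1}>\max\{n_k,N(F_{k+1},2^{-k-1})\}$ so large that the displayed inequalities hold for $n=n_{k+1}$. Take $u$ from \eqref{conj} for $F_k$, $2^{-k}$, $m=n_k$ and $n=n_{k+1}$, and set $w_{k+1}=w_ku$. The maps $\alpha_k=w_k\theta_{n_k}(\cdot)w_k^*$ then satisfy
$$\|\alpha_{k+1}(x)-\alpha_k(x)\|\le2^{-k}\quad(x\in F_k),\qquad\|\alpha_{k+1}(x_{k,i})-b_i\|\le\tfrac23+\tfrac16.$$
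Hence they converge pointwise on $\A$ to a $*$-homomorphism $\alpha:\A\to\B^+$, and $\|\alpha(x_{k,i})-b_i\|\le5/6+2^{-k}$.

By \eqref{asym} and (iii), $\|\alpha(a)\|\ge(\frac12-\frac1{16})\|a\|$, so $\alpha$ is injective. By \eqref{asym} again, the composition of $\alpha$ with $\B^+\to\B^+/\B$ is a $*$-homomorphism of norm at most $1/16$, hence zero. Thus $\alpha(\A)$ is a closed subspace of $\B$, and every point of $\Ball(\B)$ is within $5/6$ of it. By Riesz's lemma, $\alpha(\A)=\B$.
\end{proof}

\begin{rk}
Factorizing contractions as $xy^*$ in Theorem B shows that the unit balls of $\bM_n(\theta(\A))$ and $\bM_n(\B)$ are at Hausdorff distance at most $601\delta$, for every $n$. So the completely bounded Kadison-Kastler distance satisfies
$$d_{KK,cb}(\A,\B)\le1202\,\big(d_{cb}(\A,\B)-1\big)\qquad\text{whenever }d_{cb}(\A,\B)<1+10^{-5}.$$
This linear bound improves the square root bound of \cite[Theorem B]{RR}.
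\end{rk}

\begin{thebibliography}{99}

\bibitem{A} D. Amir, On isomorphisms of continuous function spaces, \emph{Israel J. Math.} 3 (1965), 205--210.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{Ca} M. Cambern, On isomorphisms with small bound, \emph{Proc. Amer. Math. Soc.} 18 (1967), 1062--1066.

\bibitem{Ch} E. Christensen, Perturbation of operator algebras, \emph{Invent. Math.} 43 (1977), 1--13.

\bibitem{CS} E. Christensen and A. M. Sinclair, Module mappings into von Neumann algebras and injectivity, \emph{Proc. London Math. Soc.} 71 (1995), 618--640.

\bibitem{CSSWW} E. Christensen, A. M. Sinclair, R. R. Smith, S. A. White and W. Winter, Perturbations of nuclear $C^*$-algebras, \emph{Acta Math.} 208 (2012), 93--150.

\bibitem{H} U. Haagerup, All nuclear $C^*$-algebras are amenable, \emph{Invent. Math.} 74 (1983), 305--319.

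\bibitem{J} B. E. Johnson, Perturbations of Banach algebras, \emph{Proc. London Math. Soc.} 34 (1977), 439--458.

\bibitem{O} OpenAI, Universal strong Kadison-Kastler stability, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Pa} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge Univ. Press, 2002.

\bibitem{RT} I. Raeburn and J. L. Taylor, Hochschild cohomology and perturbations of Banach algebras, \emph{J. Funct. Anal.} 25 (1977), 258--266.

\bibitem{RR} \'E. Ricard and J. Roydor, A noncommutative Amir-Cambern theorem for von Neumann algebras and nuclear $C^*$-algebras, \emph{J. Funct. Anal.} 267 (2014), 1121--1136; arXiv:1108.1970.

\bibitem{SS} A. M. Sinclair and R. R. Smith, \emph{Hochschild cohomology of von Neumann algebras}, Cambridge Univ. Press, 1995.

\end{thebibliography}

\end{document}
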